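\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\N}{N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Maximal finite subgroups as invariants of maximal orders}
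\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which well rounded minimal classes yield the maximal finite subgroups of the unit group of a maximal order in a simple $\QQ$-algebra. For every number field $K$ and all large $n$ we show that the numbers of conjugacy classes of these subgroups determine a maximal order in $M_n(K)$ up to isomorphism and anti-isomorphism. No fixed $n\ge2$ has this property for all $K$.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a maximal order in $M_n(K)$, where $K$ is a rational division algebra. For a finite group $G$ let $\nu_G(\Lambda)$ be the number of conjugacy classes of maximal finite subgroups of $\Lambda^\times$ that are isomorphic to $G$. Coulangeon and Nebe \cite[Theorem 6.5]{CN} proved that every maximal finite subgroup is the automorphism group of a well rounded minimal class. This gives a finite list of candidates, whose maximality and conjugacy they test with an equivariant Voronoi algorithm. For $n=2$ and five imaginary quadratic fields they found that the numbers $\nu_G$ separate the maximal orders, and they warn that this need not happen in general. So one would like to know which minimal classes give the maximal finite subgroups, and how much these subgroups remember of $\Lambda$.

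The first question is answered in Section \ref{classes}. For every $K$ and $n$, the conjugacy classes of maximal finite subgroups are in bijection with the sinks of a finite directed graph on the well rounded minimal classes. This exact form of the theorem of Coulangeon and Nebe is a short consequence of Ash's retraction \cite{Ash}.

Our main result concerns the second question. \emph{If $K$ is any number field and $n\ge n_0(K)$, then two maximal orders in $M_n(K)$ with the same numbers $\nu_G$ are isomorphic or anti-isomorphic} (Theorem \ref{main} and Corollary \ref{complete}). The converse is clear, so in this range the invariant is complete. The bound has to depend on $K$: in Section \ref{examples} we obtain counterexamples for every $n\ge2$. We do not make $n_0(K)$ explicit, and we leave the second question open for non-commutative $K$.

That the whole unit group determines the order for large $n$ belongs to the classical isomorphism theory of linear groups \cite{OM}. For finite subgroups the closest work we know, besides \cite{CN}, is Kr\"amer's count for Bianchi groups \cite{Kra} and the count of integral forms of metacyclic groups in \cite{AAS}. Our proof counts lattices for Weyl groups of large rank, described as in \cite{Cra,Fei}. The count involves the units of $K$, and these can tell apart the prime ideals over a given rational prime. To exploit this we adapt an argument from Chevalley's theorem on congruence subgroups of units \cite{Che}. The idea of singling out the automorphisms of a number field by an auxiliary character of prime order is taken from \cite{CSLMS}. Non-normal quartic CM fields have too few units for the argument and are treated in Section \ref{quartic}.

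\section{Minimal classes}\label{classes}

In this section $K$ is any rational division algebra, and we follow the notation of \cite{CN}. So $L$ is a lattice in $K^n$ over a maximal order of $K$, and $\GL(L)$ acts on the convex cone $\mathcal P$ of positive definite Hermitian forms. We fix a weight $\varphi$, that is, a positive $\GL(L)$-invariant function on the projective space of $K^n$. Then $S_L(F)$ is the set of non-zero $x\in L$ minimising $\varphi(x)F[x]$. A \emph{minimal class} $C$ consists of all forms with a given set $S_L(C)$ of minimal vectors. It is \emph{well rounded} if this set spans $K^n$, and then its stabiliser $\Aut_L(C)$ is finite \cite[Lemma 5.3]{CN}.

By \cite{Ash} there are only finitely many $\GL(L)$-orbits $[C]$ of well rounded classes, and there is a continuous equivariant retraction of $\mathcal P/\RR_{>0}$ onto the well rounded forms.

\begin{definition}
Two well rounded classes $C,C'$ are \emph{adjacent} if one of $S_L(C)$, $S_L(C')$ contains the other. The directed graph $\mathcal G(L)$ has the orbits $[C]$ as vertices, and an arrow $[C]\to[C']$ whenever $C,C'$ are adjacent and $\Aut_L(C)\le\Aut_L(C')$. A \emph{sink} is a strongly connected component that no arrow leaves.
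\end{definition}

\begin{lemma}\label{chain}
A finite group $G\le\GL(L)$ fixes some well rounded class. Any two such classes are joined by a chain of adjacent well rounded classes fixed by $G$.
\end{lemma}

\begin{proof}
Retracting a $G$-invariant form gives a class fixed by $G$. Minimal classes are convex, so each class fixed by $G$ contains a $G$-invariant form. Retract the segment between two such forms to get a path of $G$-invariant well rounded forms. All $F'$ near a given $F$ satisfy $S_L(F')\subseteq S_L(F)$, so the path yields the required chain.
\end{proof}

\begin{theorem}\label{sinks}
For a well rounded class $C$, the group $\Aut_L(C)$ is maximal finite if and only if $[C]$ lies in a sink of $\mathcal G(L)$. The map $C\mapsto\Aut_L(C)$ induces a bijection between the sinks and the conjugacy classes of maximal finite subgroups of $\GL(L)$.
\end{theorem}

\begin{proof}
Put $G=\Aut_L(C)$. A directed path from $[C]$ lifts to a chain starting at $C$ along which the groups increase. If $G$ is maximal finite, they all equal $G$ and the path can be reversed. So $[C]$ lies in a sink, and all groups of this sink are conjugate to $G$.

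If $G<H$ with $H$ finite, Lemma \ref{chain} joins $C$ to a class fixed by $H$. Stopping at the first class whose group is not $G$ gives a directed path to a vertex with a group of larger order. There is no path back, so $[C]$ is not in a sink.

By Lemma \ref{chain} every maximal finite group $G$ occurs. All classes fixed by $G$ have automorphism group $G$ and are joined by chains of such classes, so they lie over one sink.
\end{proof}

Thus the well rounded complex \cite{BCNS} and its stabilisers already decide maximality and conjugacy.

\section{Lattices for Weyl groups}\label{weyl}

From now on $K$ is a number field of degree $d$, with ring of integers $\OO$, unit group $U$, group of roots of unity $\mu$, and class group $\Cl$ of order $h$. Every maximal order in $M_n(K)$ is $\End_\OO(L)$ for a lattice $L$ of rank $n$. We write $\nu_G(c)$ for its invariant if $L$ has Steinitz class $\St(L)=c$.

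Two such orders are conjugate if and only if their classes agree modulo $\Cl^n$ \cite[Theorem 2.4]{CN}, and transposition inverts the class. Let $\cA=\Aut(K)\times\{\pm1\}$ act on $\Cl$, with $-1$ acting by inversion. By the Skolem--Noether theorem, two orders are isomorphic or anti-isomorphic as rings exactly when their classes lie in one $\cA$-orbit on $\Cl/\Cl^n$.

Put $m=\gcd(n,h)$, so that $\Cl^n=\Cl^m$. All $\nu_G$ lie in the space $\cI_m$ of $\cA$-invariant complex functions on $\Cl/\Cl^m$. Let $X_m$ be the group of characters $\chi$ of $\Cl$ with $\chi^m=1$. The transform
$$\hat f(\chi)=\sum_{c\in\Cl}f(c)\chi(c)^{-1}$$
identifies $\cI_m$ with the $\cA$-invariant functions on $X_m$. For a finite $\OO$-module $M$ with composition factors $\OO/\fp_i$ we put $\chi(M)=\prod\chi(\fp_i)$.

\begin{definition}
A root system $R$ of rank $n$ is \emph{admissible} if its components $R_1,\dots,R_k$ have distinct ranks, all at least $15$ and divisible by $m$, and one of the following holds: all components have type $A$, or one is $D_r$ with $r$ even and the others are $A_{N-1}$ with $N$ odd.
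\end{definition}

Let $R$ be admissible. Let $Q_v\subset P_v$ be the root and weight lattice of $R_v$, and $W_v$ its Weyl group, acting on $V_v=K\otimes Q_v$. The group $P_v/Q_v$ is $\ZZ/N$ for $A_{N-1}$ and $(\ZZ/2)^2$ for $D_r$. Put $V=\bigoplus V_v$ and $W=\prod W_v$, and let $W'$ be the commutator subgroup of $W$. We denote by $a_R(c)$ the number of isomorphism classes of $\OO W$-lattices in $V$ with Steinitz class $c$.

\begin{lemma}\label{lattices}
The $W$-invariant lattices in $V$ are the lattices $L$ with
$\bigoplus\fa_vQ_v\subseteq L\subseteq\bigoplus\fa_vP_v$
for fractional ideals $\fa_v$, and $L$ determines these ideals. For $\chi\in X_m$ we have
$$\hat a_R(\chi)=h^k\sum_M\chi(M),$$
where $M$ runs through representatives of the $U^k$-orbits of submodules of $\bigoplus\OO\otimes P_v/Q_v$.
\end{lemma}

\begin{proof}
Define $\fa_v$ by $L\cap K\alpha=\fa_v\alpha$ for $\alpha\in R_v$. The identity $x-s_\alpha x=(x,\alpha)\alpha$ gives the two inclusions and the converse. The ideals are unique since $\fa_vP_v\cap K\alpha=\fa_v\alpha$. Isomorphisms are given by the centraliser $(K^\times)^k$. So a class of lattices is given by the ideal classes of the $\fa_v$ and the $U^k$-orbit of the \emph{glue} $M=L/\bigoplus\fa_vQ_v$. All ranks are divisible by $m$, hence $\chi(\St(L))^{-1}=\chi(M)$.
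\end{proof}

\begin{lemma}\label{even}
Let $W$ act on a direct sum $Y$ of trivial modules and modules $V_v$. Then $W$ and $W'$ span the same ring over $\ZZ$ in $\End(Y)$. If $L$ is a lattice in $Y$, every maximal finite subgroup of $\GL(L)$ that contains the image of $W'$ contains the image of $W$.
\end{lemma}

\begin{proof}
Let $B$ be the ring spanned by $W'$. Any reflection is the transposition $(5\,6)$ of a subgroup $S_6$ acting with only trivial and standard constituents. Disjoint transpositions satisfy $(1-s)(1-s')=0$, so $s+s'\in B$. Using $(1\,2),(3\,4),(5\,6)$ we get $2\,(5\,6)\in B$. The relation
$$(1\,2)+(1\,3)+(2\,3)=1+(1\,2\,3)+(1\,3\,2)$$
gives $3\,(5\,6)\in B$. Hence all reflections lie in $B$.

So $W$ and $W'$ have the same invariant lattices and the same centraliser, and therefore the same invariant positive definite forms on $Y\otimes_\QQ\RR$. A maximal finite subgroup is the full stabiliser in $\GL(L)$ of such a form.
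\end{proof}

\begin{lemma}\label{over}
Fix $K\subset\CC$, and let $H$ be a finite group with $W\le H\le\GL(V_\CC)$. Then $H$ preserves each $(V_v)_\CC$. It acts on it by scalar multiples of elements of $W_v$ in type $A$, and by monomial matrices whose non-zero entries are roots of unity in type $D$.
\end{lemma}

\begin{proof}
The complex reflections of $H$ generate a normal subgroup. This is a product of irreducible reflection groups $H_i$, each acting on a sum $Y_i$ of some $(V_v)_\CC$. As $\dim Y_i>8$, the group $H_i$ is a symmetric group or a monomial group $G(a,b,r)$ with $a\ge2$ \cite{ST}.

In the first case the reflections of $W$ in $H_i$ are transpositions with no common fixed vector. So they generate $H_i$, and $H_i=W_v$ has type $A$.

In the second case consider an orbit of $W$ on the coordinate lines. After rescaling the coordinates, $W$ induces all permutation matrices on its span. Since $W$ has no invariant line, it is irreducible on this span and induces a non-trivial normal group of diagonal matrices. So the span is the unique component of type $D$ and equals $Y_i$. Its coordinate lines are the standard ones, being the eigenlines of the normal subgroup $2^{r-1}$.

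The dimensions are distinct, so $H$ normalises each $H_i$. The claim follows, because the automorphisms of $S_N$ are inner for $N>6$, the diagonal subgroup of $G(a,b,r)$ is characteristic, and $W(D_r)$ contains all permutation matrices.
\end{proof}

We need some facts on character degrees. For $N\ge15$, an irreducible representation of $\Alt_N$ other than the trivial and the standard one has degree at least $N(N-3)/2$ \cite{Ras}. By Clifford theory, an irreducible representation of $W(D_r)'=2^{r-1}\rtimes\Alt_r$ that is non-trivial on $2^{r-1}$ is the reflection representation or has degree at least $2r$. Irreducible representations of $W'$ are tensor products, so $V$ is the only faithful representation of $W'$ of degree $n$.

\begin{proposition}\label{linear}
The function $a_R$ is a linear combination of the $\nu_G$.
\end{proposition}

\begin{proof}
Let $\St(L)=c$. By the preceding remark and Lemma \ref{even}, $a_R(c)$ is the number of conjugacy classes of injective homomorphisms $W'\to\GL(L)$. Given one of these, we may assume that $L$ is a $W$-invariant lattice in $V$. Let $\mathbf M$ be the product of the groups $\mu W_v$ for type $A$ and $\mu\wr S_r$ for type $D$. By Lemmas \ref{even} and \ref{over}, the only maximal finite subgroup of $\GL(L)$ containing $W'$ is $G=\mathbf M\cap\GL(L)$.

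Suppose that $x\in\GL(L)$ normalises $G$. Then $x$ preserves the $V_v$, and a power of $x$ is scalar on each of them. Multiplying by complex scalars on the $V_v$, we can make $x$ of finite order. Lemma \ref{over} then shows that $x=\lambda g$, with $g\in\mathbf M$ and $\lambda\in(K^\times)^k$. On the components of type $A$ we may take $g$ in $W$. If $R_v$ has type $D$, then $L\cap V_v$ is a direct summand of $L$ complementary to the other components, since the glue groups have coprime orders. Taking determinants shows that $\lambda_v$ is a unit. In all cases $g\in G$, so $x$ induces an inner automorphism of $G$.

Therefore $a_R=\sum_G\kappa(G)\nu_G$, where $\kappa(G)$ is the number of $G$-conjugacy classes of injective homomorphisms $W'\to G$.
\end{proof}

\section{Orbits of units}\label{units}

\begin{lemma}\label{local}
For $e\ge1$ put
$\Phi_e(z,x)=\sum_{i=0}^ex^{e-i}\sum_{|j|\le i}z^j$.
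If $z=\chi(\fp)$, then the sum of $\chi(M)$ over all submodules $M$ of $(\OO/\fp^e)^2$ is $z^e\,\Phi_e(z,\N\fp)$. Moreover $\Phi_e(z,\N\fp)>0$.
\end{lemma}

\begin{proof}
For $0\le j\le e$ there are $1+\N\fp+\dots+\N\fp^j$ submodules of length $j$, and as many of length $2e-j$. This gives the formula. For $|z|=1$, partial summation gives
$$\Phi_e(z,x)=|1+\dots+z^e|^2+(x-1)\sum_{i<e}x^{e-1-i}\,|1+\dots+z^i|^2 ,$$
which is positive for $x>1$.
\end{proof}

\begin{definition}
Let $u\in U$ act on $\OO/N_1\oplus\OO/N_2$ as $(u,1)$. A submodule is \emph{split} if it is a direct sum of submodules of the two summands. Let $T_{N_1,N_2}(\chi)$ be the sum of $\chi(M)$ over the $U$-orbits of submodules $M$. Let $T^\circ_{N_1,N_2}(\chi)$ be the same sum over the non-split ones.
\end{definition}

These functions are $\cA$-invariant; for inversion, pass to the annihilator of $M$ under the pairing $x_1y_1/N_1+x_2y_2/N_2\in K/\OO$.

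Given $b\ge1$, fix a finite Galois extension $E$ of $\QQ$ containing the Hilbert class field of $K$ and the $b$-th roots of unity. An odd prime $q$ is \emph{neutral} if it splits completely in $E$. Then $q\equiv1\bmod b$, and $q\OO$ is a product of $d$ distinct principal primes. If $q\nmid N_1N_2$, multiplying one $N_v$ by $q^k$ multiplies $T$ and $T^\circ$ by $(k+1)^d$.

\begin{proposition}\label{span}
Let $m,b\ge1$. If $K$ is a non-normal quartic CM field, assume that $m$ is odd. Then the $T_{N_1,N_2}$ with $N_1\equiv N_2\equiv1\bmod b$ span the space of $\cA$-invariant functions on $X_m$. The same holds for the $T^\circ_{N_1,N_2}$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be either span. Let $w$ be the number of roots of unity in $E$. We use Schinzel's theorem \cite{Sch}: if $x\in E^\times$ is an $N$-th power in an abelian extension of $E$, then $x^w$ is an $N$-th power in $E$.

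Fix a large prime $\ell$. In particular $\ell$ is unramified in $E$ and exceeds $w$ and $[E:\QQ]$. For $N\equiv1\bmod b$, let $t_N(\chi,u)$ be the sum of $\chi(M)$ over the submodules $M$ of $(\OO/N)^2$ that are stable under $(u,1)$. It is defined for $u$ in the profinite completion $\hat U$.

\smallskip\noindent\emph{Step 1. Let $B>1$ be a product of distinct neutral primes not dividing $N$. Then the average of $t_N(\cdot,u)$ over $u\equiv1\bmod B$ lies in $\mathcal T$.}

Take $N_1=NB$ and $N_2=N\prod_{q\mid B}q^{k_q}$ with $0\le k_q\le d$. For $\fq\mid q$, the module $\OO/\fq\oplus\OO/\fq^k$ has $2+k(q+1)$ submodules, of which $2k+2$ are split. All are stable if $u\equiv1\bmod\fq$, and otherwise only the split ones are. By Burnside's lemma, $T_{N_1,N_2}(\chi)$ is therefore a positive constant times the average over $\hat U$ of
$$t_N(\chi,u)\prod_{q\mid B}\Bigl(1+\frac{k_q(q-1)}{2k_q+2}\Bigr)^{j_q(u)}.$$
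Here $j_q(u)$ is the number of $\fq\mid q$ with $u\equiv1\bmod\fq$. By Vandermonde's determinant, a linear combination over the $k_q$ turns the product into the indicator function of $j_q(u)=d$ for all $q$. The split submodules contribute a term in which all $j_q$ are replaced by $0$. This term cancels, so the same combination works for $T^\circ$.

\smallskip\noindent\emph{Step 2. The average of $t_N(\cdot,u)$ over $u\in U\otimes\ZZ_\ell$ lies in $\mathcal T$.}

Consider all neutral $q\nmid N$ with $q\not\equiv1\bmod\ell$. By compactness and Step 1, it suffices to show that the kernel of $\hat U\to\prod_q(\OO/q)^\times$ is $U\otimes\ZZ_\ell$. It contains this group.

Let $p\ne\ell$ be prime, and let $x\in U\otimes\ZZ_p$ be in the kernel. Choose $x_k\in U$ congruent to $x$ modulo $p^k$-th powers. Then $x_k$ is a $p^k$-th power modulo all our $q$. The normal closure of $E(\zeta_{p^k},x_k^{1/p^k})$ is unramified at $\ell$, hence linearly disjoint from $\QQ(\zeta_\ell)$. So Chebotarev's theorem forces $x_k$ to be a $p^k$-th power in $E(\zeta_{p^k})$, and $x_k^w$ is a $p^k$-th power in $E$. As $k$ is arbitrary, $x$ is a root of unity. It is $1$ modulo $q$, so $x=1$.

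\smallskip\noindent\emph{Step 3. Reduction to a separation statement.}

Let $U_E$ be the unit group of $E$, and put $\bar U=U/U^\ell$. Let $\Sigma$ be the set of $\sigma\in\Gal(E(\zeta_{\ell^2},U_E^{1/\ell})/\QQ)$ that raise $\zeta_{\ell^2}$ to the power $1+\ell$. Put $e=m\,|(\ZZ/b)^\times|$. Let $p$ be a large prime with Frobenius element $\sigma\in\Sigma$.

For $\fp\mid p$, the prime $\ell$ divides $\N\fp-1$ exactly once. Hence $u\in U\otimes\ZZ_\ell$ is $1$ modulo $\fp^e$ if it is an $\ell$-th power modulo $\fp$, and otherwise $u-1$ is invertible modulo $\fp$. Let $Z$ be the set of $\fp\mid p$ of the first kind, and let $f_\fp$ be the residue degree. By Lemma \ref{local}, $t_{p^e}(\chi,u)$ is the value at $x=p$ of the polynomial
$$F_\sigma(\chi,u;x)=\prod_{\fp\in Z}\Phi_e(\chi(\fp),x^{f_\fp})\prod_{\fp\mid p,\ \fp\notin Z}(1+\chi(\fp)+\dots+\chi(\fp)^e)^2 .$$
This polynomial depends only on $\sigma$, $\chi$ and the image of $u$ in $\bar U$. The second product is a positive constant, since $m\mid e$.

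Apply Step 2 to $N=(p_1\cdots p_k)^e$, with distinct primes $p_i$ having Frobenius elements $\sigma_i$. Each $p_i$ can vary in an infinite set. So every coefficient of
$$\sum_{u\in\bar U}\prod_iF_{\sigma_i}(\cdot,u;x_i)$$
lies in $\mathcal T$. Consequently $\sum_u\beta(\cdot,u)\in\mathcal T$ for each $\beta$ in the unital algebra of functions on $X_m\times\bar U$ generated by the coefficients of the $F_\sigma$.

Write $(\chi,u)\sim(\chi',u')$ if all $F_\sigma$ agree on these two pairs. The algebra contains the indicator function of each equivalence class. It thus suffices to find $u\in\bar U$ such that
\begin{equation}\label{sep}
(\chi,u)\sim(\chi',u')\quad\Longrightarrow\quad\chi'\in\cA\chi .
\end{equation}
Indeed, the class of $(\chi,u)$ then gives a non-zero invariant function in $\mathcal T$ supported on $\cA\chi$.

\smallskip\noindent\emph{Step 4. Proof of \eqref{sep}.}

Suppose that $(\chi,u)\sim(\chi',u')$. In $F_\sigma$, the second highest coefficient divided by the leading one is
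\begin{equation}\label{second}
\sum_{\fp\in Z,\ f_\fp=1}\bigl(1+\chi(\fp)+\chi(\fp)^{-1}\bigr).
\end{equation}
The primes of degree one over $p$ correspond to the embeddings $\tau:K\to E$ with $\sigma\tau=\tau$. Such a prime is in $Z$ if and only if $\sigma$ fixes the $\ell$-th roots of $\tau u$. By Artin reciprocity, $\chi$ gives a character $\chi_\tau$ of $\Gal(E/\tau K)$ with $\chi_\tau(\sigma)=\chi(\fp)$. Put $\theta_\tau=1+\chi_\tau+\chi_\tau^{-1}$, and define $\theta'_\tau$ likewise from $\chi'$.

Fix $g\in\Gal(E/K)$ with fixed field $E_0$. By the choice of $\ell$ and Schinzel's theorem, $\bar U_{E_0}=U_{E_0}/U_{E_0}^\ell$ embeds in $\bar U_E$, and $\bar U_E$ embeds in the group of $\ell$-th power classes of $E(\zeta_{\ell^2})$. So, as $\sigma\in\Sigma$ runs through the extensions of $g$, the Kummer character $\phi:y\mapsto\sigma(y^{1/\ell})/y^{1/\ell}$ runs through all characters of $\bar U_{E_0}$.

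The indicator functions of the sets $\{\phi:\phi(y)=1\}$, for distinct cyclic subgroups $\langle y\rangle$, are linearly independent, as their Fourier transforms show. Comparing the coefficients belonging to $\langle u\rangle$ in \eqref{second} gives
\begin{equation}\label{chars}
\sum_{\tau\in I,\ g\tau=\tau}\theta_\tau(g)=\sum_{\tau\in I',\ g\tau=\tau}\theta'_\tau(g)\qquad(g\in\Gal(E/K)).
\end{equation}
Here $I=\{\tau:\langle\tau u\rangle=\langle u\rangle\}$ and $I'=\{\tau:\langle\tau u'\rangle=\langle u\rangle\}$, with equality taken in $\bar U_E$. Taking $g=1$ shows that $|I|=|I'|$.

If $I\cup I'\subseteq\Aut(K)$, then $1\in I$ and the linear independence of characters give $\chi=(\chi'_\tau)^{\pm1}$ for some $\tau\in\Aut(K)$. This proves \eqref{sep} for normal $K$, with $u=1$.

Let $K$ be non-normal. Let $K_0$ be its maximal totally real subfield if $K$ is CM, and $K_0=K$ otherwise. By Dirichlet's theorem, $K_0$ has the same unit rank as $K$, and its proper subfields have smaller unit rank. So for $\tau K_0\ne K_0$ the subspace $\bar U\cap\tau\bar U$ of $\bar U$ is proper, as $\ell$ is large. Choose $u$ outside these at most $d$ subspaces. Then $\tau K_0=K_0$ for all $\tau\in I\cup I'$, which settles the fields that are not CM.

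Let $K$ be CM with complex conjugation $\iota$, and assume $d>4$. A non-trivial automorphism of $K_0$ has trace $-1$ on $U\otimes\QQ$, a space of dimension at least $2$. So it is not scalar there, nor on $\bar U$. Choose $u$ also outside the eigenspaces of these automorphisms. Since $\iota$ is trivial on $\bar U$, we get $I=\{1,\iota\}$ and $I'=\{\tau,\tau\iota\}$ for some $\tau$.

Suppose that $\tau K\ne K$. Then $K\cdot\tau K$ is biquadratic over $K_0$. Let $\eta$ be the quadratic character of $K\cdot\tau K/K$; it is $\iota$-invariant. By \eqref{chars}, $\Theta=\theta_1+\theta_\iota$ vanishes where $\eta=-1$, so $\eta\Theta=\Theta$. But the trivial character occurs $2$ or $6$ times in $\Theta$, and $\eta$ occurs $0$ or $4$ times. Hence $\tau K=K$, and we are done.

Finally let $K$ be a non-normal quartic CM field and $m$ odd. Take $u=1$, so that $I$ and $I'$ consist of all four embeddings. Let $\eta$ be the character of the normal closure over $K$. If $\eta(g)=-1$, then $g$ fixes only the embeddings $1$ and $\iota$. With $\Theta'=\theta'_1+\theta'_\iota$, equation \eqref{chars} gives $(1-\eta)(\Theta-\Theta')=0$. All characters in $\Theta-\Theta'$ have odd order, so $\Theta=\Theta'$ and $\chi'\in\cA\chi$.
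\end{proof}

\section{Matrix rings of large degree}\label{large}

To reach every large $n$ we add components whose contribution vanishes at no character.

\begin{lemma}\label{sums}
Let $E/\QQ$ be a finite Galois extension containing exactly $w$ roots of unity, and let $S$ be a finite set of primes. Every large multiple of $w$ is a sum of numbers $q-1$, for distinct odd primes $q\notin S$ that split completely in $E$.
\end{lemma}

\begin{proof}
Folkman \cite{Fol} proved the following. Let $a_1<a_2<\cdots$ be positive integers with $a_k=O(k^{\gamma})$ for some $\gamma<2$, whose subset sums meet every residue class of every modulus. Then every large integer is a sum of distinct $a_k$.

The numbers $(q-1)/w$ satisfy the growth condition by Chebotarev's theorem. No prime $p$ divides almost all of them, since otherwise $\zeta_{pw}\in E$. So for any modulus, the residues that occur infinitely often generate all residues.
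\end{proof}

\begin{theorem}\label{main}
For every number field $K$ there is an $n_0(K)$ such that, for all $n\ge n_0(K)$, the functions $\nu_G$ span the space of all $\cA$-invariant functions on $\Cl/\Cl^n$.
\end{theorem}

\begin{proof}
There are finitely many possibilities for $m$, so we fix one. The case that $K$ is a non-normal quartic CM field and $n$ is even is treated in Section \ref{quartic}. In all other cases Proposition \ref{span} applies.

Let $E$ be the normal closure of the Hilbert class field with $\zeta_{2m}$ adjoined, and let $b$ be the number of roots of unity in $E$. Choose finitely many pairs $N_1\equiv N_2\equiv1\bmod b$ whose functions $T_{N_1,N_2}$ span. After multiplying by neutral primes, we may assume that $N_1,N_2$ are distinct and exceed $15$.

For each pair and all large $n$ we construct an admissible $R$ of rank $n$ such that $\hat a_R$ is a positive multiple of $T_{N_1,N_2}\Psi$. Here $\Psi$ will be an invariant function without zeros that does not depend on the pair. Then the $a_R$ span $\cI_m$, and Proposition \ref{linear} finishes the proof.

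If $n$ is even, take $R=A_{N_1-1}+A_{N_2-1}+D_r$ with $r=n-N_1-N_2+2$. Since $\chi(2\OO)=1$, Lemmas \ref{lattices} and \ref{local} give
\begin{equation}\label{psi}
\Psi(\chi)=\prod_{\fp^e\,\|\,2}\Phi_e(\chi(\fp),\N\fp)>0 .
\end{equation}

If $n$ is odd, so is $m$. Fix $N_0=2^j$ larger than all $N_1,N_2$, with $m\mid j$ and $N_0\equiv1\bmod m$. Then $2m$ divides $n-(N_0-1)$. By Lemma \ref{sums} for $\QQ(\zeta_m)$, there are distinct primes $p_i\equiv1\bmod 2m$, larger than $N_0$ and unramified in $K$, with
$$\sum(p_i-1)\equiv n-(N_0-1)\pmod b.$$
We choose them depending only on $n$ modulo $b$. Take for $R$ the sum of the $A_{N-1}$, where $N$ runs through $N_0,N_1,N_2$, the $p_i$, and distinct larger neutral primes that bring the rank up to $n$. The latter exist for large $n$ by Lemma \ref{sums}, and they contribute a constant factor. So
$$\Psi(\chi)=\prod_{\fp^e\,\|\,N_0\prod p_i}\bigl(1+\chi(\fp)+\dots+\chi(\fp)^e\bigr).$$
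This is the invariant function $T_{N_0\prod p_i,\,1}$. No factor vanishes, because $m\mid e$ if $\fp\mid2$, while $e=1$ and $\chi(\fp)\ne-1$ if $\fp\mid p_i$.
\end{proof}

\begin{corollary}\label{complete}
Let $n\ge n_0(K)$. For maximal orders $\Lambda,\Gamma$ in $M_n(K)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The rings $\Lambda$ and $\Gamma$ are isomorphic or anti-isomorphic.
\item[(b)] The groups $\Lambda^\times$ and $\Gamma^\times$ are isomorphic.
\item[(c)] $\nu_G(\Lambda)=\nu_G(\Gamma)$ for every finite group $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). By Theorem \ref{main}, (c) puts the two Steinitz classes in one $\cA$-orbit on $\Cl/\Cl^n$, which is (a).
\end{proof}

\section{Quartic CM fields}\label{quartic}

Let $K$ be a non-normal quartic CM field and let $n$ be even. Then $\mu=\{\pm1\}$. We complete the proof of Theorem \ref{main} by using the units of a larger field.

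Fix an odd prime $t$ unramified in $K$, and put $s=t-1$. Let $\zeta$ be a primitive $t$-th root of unity and $K'=K(\zeta)$. The extension $K'/K$ has degree $s$ and is totally ramified above $t$. Hence:
\begin{itemize}
\item the roots of unity of $K'$ are the powers of $-\zeta$, and its ring of integers is $\OO[\zeta]$;
\item the norm $\N$ is surjective on class groups;
\item $K$ is the largest subfield unramified at $t$, so $\Aut(K')$ restricts onto $\Aut(K)$.
\end{itemize}
So $\chi\mapsto\chi\circ\N$ is injective on orbits. Apply Proposition \ref{span} to $K'$, which has degree $4s\ge8$, with $b=2mt$. We get finitely many pairs $(N_1,N_2)$ such that the functions $T^\circ_{N_1,N_2}(\chi\circ\N)$, formed over $K'$, span the invariant functions on $X_m$.

Fix one pair. Replace $N_v$ by $N_vq_v^k$ for $v=1,2$, where $q_1,q_2\nmid N_1N_2$ are distinct neutral primes for $K'$. This multiplies $T^\circ$ by $(k+1)^{8s}$. We first take $k$ large. By Chebotarev's theorem we can then choose $q_1,q_2$ so that the new $N_1$ is as large as we wish and $N_2/N_1$ is as close to $\sqrt2$ as we wish. Finally we take $n$ so large that
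$$r=n-s(N_1+N_2-2)>s(N_1+N_2).$$

Let $W$ be the Weyl group of $A_{N_1-1}+A_{N_2-1}+D_r$. It acts on $V=V_1\oplus V_2\oplus V_3$, where now
$$V_v=K'\otimes Q_v=\Bigl\{x\in K'^{N_v}:\sum x_i=0\Bigr\}\quad(v=1,2),\qquad V_3=K^r .$$
Let $z$ act as $-\zeta$ on $V_1\oplus V_2$ and trivially on $V_3$. Put $G^D=\langle z\rangle\times W$, and let $G^B$ be the group obtained by replacing $W(D_r)$ with $W(B_r)$.

Let $e_v$ be the projection on $V_v$. For $v=1,2$ we have $N_ve_v=\sum_{i<j}(1-(i\,j))$, and $1-2e_3\in W$. As the $N_v$ are odd, every $W$-invariant lattice $L$ is the direct sum of $L\cap(V_1\oplus V_2)$ and $L\cap V_3$. If $L$ is $G^D$-invariant, Lemma \ref{lattices} over $K'$ describes the first summand by ideals $\fa_1,\fa_2$ and a glue $M$. Call $L$ \emph{generic} if, for $v=1$ and for $v=2$, the lengths of $M$ at the $4s$ primes over $q_v$ are pairwise distinct.

\begin{lemma}\label{overq}
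Let $H$ be a finite group with $G^D\le H\le\GL(L)$, and let $M$ be non-split. If $L$ is generic, or if $H$ centralises $z$, then $H\le G^B$.
\end{lemma}

\begin{proof}
Choose an $H$-invariant totally positive Hermitian form on $V$ over $K$, and let $(\ ,\ )$ be its trace to $\QQ$. The $V_v$ are mutually orthogonal. On each of them the form is the sum, over the coordinates, of one form on $K'$ or $K$.

\smallskip\noindent\emph{An invariant sublattice.}
Let $y$ be an $H$-conjugate of a reflection of the Weyl group $W$, and let $Y$ be its $(-1)$-eigenspace. Then $\dim_\QQ Y\le\beta:=4s$. Let $y_i$ be the coordinate maps on $Y$. Their Hilbert--Schmidt norms over $\QQ$ satisfy $\sum\|y_i\|^2=\dim_\QQ Y$. For two coordinates of the same $V_v$,
$$2\|y_i-y_j\|^2=\operatorname{trace}_\QQ\bigl((1-y)(1-(i\,j))\bigr)\in\ZZ .$$
In $V_3$ we also have $2\|y_i+y_j\|^2\in\ZZ$.

At most $8\beta$ maps have $\|y_i\|^2\ge1/8$. Within each $V_v$ the other maps therefore have a common value $y^{(v)}$, and $y^{(3)}=0$. For $v=1,2$ the coordinates sum to zero, so $\|y^{(v)}\|\le8\beta^{3/2}/(N_v-8\beta)$, and
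$$N_1\|y^{(1)}\|^2+N_2\|y^{(2)}\|^2=\sum_{v,i}\|y_i-y^{(v)}\|^2-\dim_\QQ Y\in\tfrac12\ZZ .$$
For large $N_1,N_2$ this forces $y^{(1)}=y^{(2)}=0$.

So a vector of $L\cap Y$ has a zero coordinate in $V_v$ for $v=1,2$. Its coordinate differences lie in $\fa_v$, so its component in $V_v$ lies in $\fa_vQ_v$. Hence the $H$-invariant lattice $\sum_Y(L\cap Y)$ is the orthogonal sum of $\fa_1Q_1$, $\fa_2Q_2$ and a lattice in $V_3$. Its dual has the form
$$\fb_1P_1\perp\fb_2P_2\perp L_3,$$
with ideals $\fb_v$ of $K'$.

\smallskip\noindent\emph{The action on the summands.}
On $V_v$ ($v=1,2$) we have $(x,x)=N_v^{-1}\sum_{i<j}|x_i-x_j|^2$. So the minimal vectors of $\fb_vP_v$ are the $\lambda\otimes\omega_i$. Here $\lambda$ is minimal in $\fb_v$, and $\omega_i$ is the projection of the $i$-th basis vector, with $(\omega_i,\omega_j)=\delta_{ij}-1/N_v$.

Join two minimal vectors of $\fb_v$ if their Hermitian product is non-zero. The components of this graph span mutually orthogonal $K$-subspaces of $K'$, so there are at most $s<t$ of them. Then $\zeta$ fixes each component, and each spans $K'$. So the graph is connected, and $\fb_vP_v$ is orthogonally indecomposable over $\OO$.

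Decompositions into indecomposable orthogonal summands are unique \cite{Kne}. The group $W(D_r)$ permutes the summands of $L_3$ transitively. If there are several, a reflection moves one of them, so they have rank one. Comparing ranks shows that $H$ preserves $V_1$, $V_2$ and $V_3$. By Lemma \ref{over} it acts on $V_3$ through $W(B_r)$.

Let $g\in H$ and $v\in\{1,2\}$. For minimal $\lambda$ write $g(\lambda\otimes\omega_i)=\lambda_i\otimes\omega_{\pi(i)}$. These vectors span a $\QQ$-space of dimension $N_v-1>4s$, so $\pi$ is not constant. If $\pi(i)\ne\pi(j)$, then $(\lambda_i,\lambda_j)=(\lambda,\lambda)$, so $\lambda_i=\lambda_j$. Thus all $\lambda_i$ are equal and $\pi$ is a permutation. Comparing Hermitian products shows that joined vectors $\lambda$ give the same $\pi$. So $g$ acts on $V_v$ as $g_v\otimes\pi$ with $g_v\in\GL_K(K')$. The $g_v$ form a finite group $H_v$ containing $\zeta$.

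\smallskip\noindent\emph{Conclusion.}
Suppose that $L$ is generic, and let $\fq\mid q_v$ be a prime of $K$. The group $H_v$ preserves $\fa_v$ and the $\fq$-part of $M$. This part is a submodule of $\fa_v/\fq^k\fa_v\cong(\OO/\fq^k)^s$ with distinct elementary divisors. So $H_v$ fixes a full flag in $\fa_v/\fq\fa_v$. As $[K(\zeta_{q_v}):K]>s$, the order of $H_v$ is prime to $q_v$. It follows that $H_v$ is abelian.

Under either hypothesis, therefore, $H_v$ centralises $\zeta$, and $g_v$ is a root of unity in $K'$. If $g_1\ne g_2$, then $g_1-g_2$ is invertible modulo $N_1N_2$, and $M$ would be split. So $g_1=g_2$ and $g\in G^B$.
\end{proof}

\begin{lemma}\label{recognise}
Let $L$ be a lattice of rank $n$, and let $G$ be a maximal finite subgroup of $\GL(L)$ isomorphic to $G^D$ or $G^B$. Then some isomorphism $KL\cong V$ carries $G$ to that group, and the glue $M$ of $L$ is non-split.
\end{lemma}

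\begin{proof}
The commutator subgroup of $G$ is isomorphic to $W'$. We have $n<2r-1$ and $n-r<3sN_1$. So the facts on degrees in Section \ref{weyl} show that, as a $W'$-module,
$$KL\cong(K\otimes Q_1)^{a_1}\oplus(K\otimes Q_2)^{a_2}\oplus V_3\oplus J,$$
with $1\le a_v\le3s$ and $J$ trivial. Extend the action to $W$, trivially on $J$. By Lemma \ref{even} we have $W\le G$. The quotient $G/W$ is abelian of order $2t$ or $4t$, and its exponent divides $2t$. As $-1\in G\setminus W$, it is $\langle-1\rangle\times Z$ with $Z$ cyclic of order $t$ or $2t$.

Suppose that $(a_1,a_2)\ne(s,s)$. Then
$$\dim J=(s-a_1)(N_1-1)+(s-a_2)(N_2-1)$$
is as large as we wish, because $N_2/N_1$ is close to an irrational number. The completions of $\OO Z$ are products of discrete valuation rings, group rings of $C_2$ over such rings, and group rings of $C_t$ over unramified extensions of $\ZZ_t$. All have finite representation type, hence so has $\OO Z$ \cite[\S33]{CR}. So the $G$-lattice $L\cap J$ has a direct summand $Y^j$, with $Y\neq0$ of bounded rank and $j$ as large as we wish. Here ``bounded'' means in terms of $K$ and $t$.

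Let $L^J$ be the projection of $L$ to $J$. The group $B=L^J/(L\cap J)$ is isomorphic to the corresponding quotient for the sum of the other components. By the argument of Lemma \ref{lattices}, it is a subquotient of a sum of boundedly many groups $P_v/Q_v$. So $\operatorname{Hom}_\ZZ(B,KY/Y)$ has a bounded number of generators.

The $j$ projections $L\cap J\to Y$ extend to $G$-maps $KL\to KY$, and they induce elements of this group. For large $j$, some integral combination of them with coprime coefficients induces zero. This combination is a split surjection $L\to Y$. The involution that is $-1$ on the resulting summand $Y$ and $1$ on the kernel centralises $G$, so it lies in $G$. But an involution of $G/W$ is scalar on each isotypic component of $J$. As $j\ge2$, this is a contradiction. So $a_1=a_2=s$ and $J=0$.

A central element $\xi\in G$ of order $t$ is trivial on $V_3$. On each of the two multiplicity spaces it is trivial or irreducible. If it were trivial on the first, say, then $te_2=t-\sum_{i=0}^{t-1}\xi^i$ and $N_2e_2$ would both preserve $L$. Then all $e_v$ would preserve $L$. By maximality all $1-2e_v$ would be central in $G$, whereas the centre of $G$ has only three involutions.

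So we may identify $KL$ with $V$ in such a way that $\xi$ acts as $\zeta$ on $V_1\oplus V_2$, and then $G^D\le G$. The same count of involutions shows that $M$ is non-split. Now Lemma \ref{overq} gives $G\le G^B$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $a(c)$ be the number of isomorphism classes of $G^D$-lattices in $V$ with non-split glue and Steinitz class $c$ over $\OO$. Since $\OO[\zeta]$ is free over $\OO$, the Steinitz class over $\OO$ of an $\OO[\zeta]$-lattice is the norm of its class over $\OO[\zeta]$. The proof of Lemma \ref{lattices} therefore gives $a=(k+1)^{8s}a_0$, where $a_0\in\cI_m$ and
$$\hat a_0(\chi)=h\,h_{K'}^2\,T^\circ(\chi\circ\N)\,\Psi(\chi).$$
Here $T^\circ$ belongs to the original pair and $\Psi$ is given by \eqref{psi}. The functions $a_0$ of our finitely many pairs span $\cI_m$. The number of non-generic classes is $O(k^{8s-1})$, uniformly in $q_1$, $q_2$ and $n$.

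An element of $\GL(V)$ normalising $G^D$ or $G^B$ preserves the $V_v$ and is semilinear over $K'$ on $V_1\oplus V_2$. Arguing as in Proposition \ref{linear}, we see that both normalisers are generated by $G^B$, its centraliser, and $\Gal(K'/K)$. So $\Gal(K'/K)\times G^B/G^D$ acts on the classes counted by $a(c)$.

By Lemma \ref{recognise}, the conjugacy classes of maximal finite subgroups isomorphic to $G^D$ or $G^B$ correspond to those orbits for which $G^B\cap\GL(L)$ is maximal finite. By Lemma \ref{overq} these include all generic orbits. The Galois group permutes the primes over $q_1$ freely. So a generic orbit has length $s$ if $L$ is $G^B$-invariant, and length $2s$ otherwise. Hence
$$s\,(k+1)^{-8s}\,(2\nu_{G^D}+\nu_{G^B})=a_0+O(1/k),$$
uniformly in $n$. The left hand side lies in $\cI_m$. Spanning is an open condition, so for one large $k$ and all large even $n$ these functions span $\cI_m$.
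\end{proof}

\section{Examples}\label{examples}

We now show that $n_0(K)$ cannot be chosen independently of $K$.

\begin{proposition}\label{bounded}
If $K$ is totally imaginary of degree $d$, then the number of distinct families $(\nu_G(\Lambda))_G$, for maximal orders $\Lambda$ in $M_n(K)$, is bounded in terms of $n$ and $d$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means in terms of $n$ and $d$. Finite subgroups of $\GL_n(K)$ have bounded order. Representations are determined by their characters, so these subgroups form boundedly many conjugacy classes. Fix one such group $G$, and let $Z$ be its centraliser algebra. The finite overgroups of $G$ form boundedly many classes under $Z^\times$. The $G$-lattices in $K^n$ form boundedly many genera, since only the primes dividing $|G|$ matter and only finitely many local fields occur there.

The algebra $Z$ satisfies the Eichler condition. So the finite idele group of $Z$ acts transitively on the isomorphism classes in a genus, through a finite abelian quotient \cite{Jac}. Identify the set of classes with this quotient. Each of the following subsets is then empty or a coset of a subgroup.
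\begin{itemize}
\item The classes with Steinitz class $c$. These are the fibres of an affine map, given by the determinant.
\item The restrictions of the lattices in one genus of an overgroup $H$. These form an orbit of the ideles of the centraliser of $H$.
\item The classes fixed by a given element of the normaliser of $G$. Such an element acts affinely on any genus that it preserves.
\end{itemize}
The normaliser acts on the classes through a subgroup of $\operatorname{Out}(G)$. The contribution of $G$ to $\nu_G(c)$ is the number of its orbits on the classes that have Steinitz class $c$ and are not restrictions from a proper overgroup. By Burnside's lemma and inclusion--exclusion, this is a linear combination of boundedly many functions $c\mapsto|S\cap\St^{-1}(c)|$, with $S$ a coset. Each of these functions takes at most two values.
\end{proof}

The group $\cA$ has order at most $2d$. So it suffices to exhibit totally imaginary fields of fixed degree for which $\Cl/\Cl^n$ is arbitrarily large.

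\medskip\noindent\textbf{Example 1.} Let $n$ be even. An imaginary quadratic field with $k$ ramified primes has $|\Cl/\Cl^n|\ge2^{k-1}$ by genus theory.

\medskip\noindent\textbf{Example 2.} Let $\ell$ be an odd prime dividing $n$, and take distinct primes $p_1,\dots,p_k\equiv1\bmod\ell$. Let $E$ be the compositum of the subfields of degree $\ell$ of the $\QQ(\zeta_{p_i})$. Let $K_1\subseteq E$ be a subfield of degree $\ell$ in which all $p_i$ ramify. Then $K=K_1(\sqrt{-1})$ has degree $2\ell$, and $E(\sqrt{-1})/K$ is unramified with group $(\ZZ/\ell)^{k-1}$. So $|\Cl/\Cl^n|\ge\ell^{k-1}$.

\begin{corollary}
For every $n\ge2$ there are a number field $K$ and two maximal orders in $M_n(K)$ that are neither isomorphic nor anti-isomorphic, but have the same numbers $\nu_G$ for all $G$. If $n$ is even, this happens for every imaginary quadratic field with sufficiently many ramified primes.
\end{corollary}

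\end{document}
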